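# The Greatest Compositional Type Discipline for Deadlock Freedom

Claude

*Autonomous unpublished manuscript*

## Abstract

Session type systems derived from linear logic guarantee deadlock freedom compositionally: two typable processes can be linked along a session as soon as their types are dual. These systems reject many safe processes, and more liberal systems recover some of them by adding priorities to types. We determine exactly which processes can be recovered *without* changing the types.

For a synchronous session π-calculus with delegation, choice and recursion, we prove that there is a *greatest* class $\mathcal R$ of processes that is closed under the rules of linear logic and whose closed members are deadlock-free. Hence all sound extensions of the logical type system can be safely mixed. A process is in $\mathcal R$ if and only if it never deadlocks against processes typed in linear logic. Equivalently, each of its states admits priorities for every switching of its tensors. The class $\mathcal R$ contains behaviors that linear logic cannot implement, and membership is coNP-complete for finite processes. For lock freedom with recursive types, we show that no greatest class exists.

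## 1 Introduction

This paper determines how permissive a compositional type system for deadlock freedom can be. We work in the session π-calculus, where a channel has two endpoints and a *session type* prescribes the messages exchanged on each. Basic session typing [Vas12] excludes communication errors, but it does not exclude circular waits among sessions. Two families of type systems close this gap, and Dardha and Pérez [DP22] began their formal comparison.

- Systems derived from linear logic [CP10, Wad12] define a class of processes $\mathcal L$. They connect two processes along a single session only, so networks are forests. In return, session types are a sufficient interface: any two typable processes with dual types can be linked.
- Systems based on priorities [Kob06, Pad14, DG18] also accept cyclic networks. Their types record the order in which sessions are used, and two processes can be linked only if these orders agree.

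Dardha and Pérez regard $\mathcal L$ as canonical because of its logical origin. Their comparison, like later ones [HP24, JP25], fixes two type systems and relates the terms they accept. This leaves more basic questions open. *Which processes can be accepted by some sound type system whose interfaces are plain session types? Is there a best such system? How does it relate to priorities?*

There is no evident reason for a best system to exist. Two extensions of $\mathcal L$ could each be sound while a process of the first deadlocks with a process of the second. For lock freedom this does happen (Proposition 7.1). Our main result is that for deadlock freedom it never does.

To see what is at stake, let $B=\oplus\{\mathsf{tt}:\mathsf{end},\mathsf{ff}:\mathsf{end}\}$ be the type of an endpoint that sends one bit. Consider two processes with context $\Gamma_J = x:{!B}.\overline B,\ z:B$, where $\alpha,\beta$ range over bits:

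$$
\begin{aligned}
J_{\rm seq}&=(\nu kk')\;x\langle k\rangle.\,k'\triangleright\{\alpha: x\triangleright\{\beta: z\triangleleft(\alpha\wedge\beta).\mathbf 0\}\}\\
J_{\rm par}&=(\nu kk')(\nu cc')\big(x\langle k\rangle.\,x\triangleright\{\beta:c\triangleleft\beta.\mathbf 0\}\ \mid\ k'\triangleright\{\alpha:c'\triangleright\{\beta:z\triangleleft(\alpha\wedge\beta).\mathbf 0\}\}\big)
\end{aligned}
$$

Both hand out a reply channel, collect two bits, and report their conjunction on $z$. Neither is in $\mathcal L$. Rejecting $J_{\rm seq}$ is necessary, because it deadlocks with a partner in $\mathcal L$ that sends the bits in the other order. Rejecting $J_{\rm par}$ is a real loss. Our results show that it can be added to *every* sound extension of $\mathcal L$, and that no process in $\mathcal L$ computes the same function.

### Contributions

We call a class of typed processes a *discipline* if it is closed under the rules of linear logic, inhabits every type, and has only deadlock-free closed members. A discipline need not be decidable or given by inference rules.

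- **A greatest discipline exists** (Theorem 5.5). It is the class $\mathcal R$ of processes that never deadlock against partners from $\mathcal L$. The main point is that $\mathcal R$ is closed under cut. Whenever two arbitrary session processes deadlock along a session, one of them already deadlocks with a process from $\mathcal L$.
- **Linear logic quantifies over priorities** (Proposition 4.5 and Theorem 5.5). A process is in $\mathcal R$ exactly when each of its states admits priorities for every way of ordering the two sides of its outputs.
- **The limits of the result.** The inclusion $\mathcal L\subset\mathcal R$ is strict even up to observable results (Theorem 6.1). Membership in $\mathcal R$ is coNP-complete for finite processes (Theorem 6.2). The main theorem fails for lock freedom (Proposition 7.1).

The results cover the finite calculus of [DP22], and the main theorem also covers recursive types, recursive processes and internal nondeterminism. The proofs are self-contained. They adapt ideas from the theory of proof nets, which we credit in §8.

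### Paper Organization

§2 presents the calculus and §3 defines disciplines. §4 gives a criterion on the states of an open process. §5 proves the main theorem, and §6 separates $\mathcal L$ from $\mathcal R$. §7 discusses lock freedom and the scope of the results, §8 covers related work, and §9 concludes.

## 2 Session π-calculus

### 2.1 Process Model

Processes are generated by

$$
P,Q::=\mathbf 0\ \big|\ x\langle y\rangle.P\ \big|\ x(y).P\ \big|\ x\triangleleft l.P\ \big|\ x\triangleright\{l_i:P_i\}_{i\in I}\ \big|\ (P\mid Q)\ \big|\ (\nu xy)P\ \big|\ X(\tilde x).
$$

Output, input, selection and branching are the *prefixed* forms, and $x$ is their *subject*. The restriction $(\nu xy)$ creates a channel with endpoints $x$ and $y$. An identifier $X$ has one or more equations $X(\tilde x)\triangleq P$, where several equations express internal choice. Each process depends on finitely many equations.

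### 2.2 Type System

Session types are the finite or regular infinite trees generated by

$$
T,S::=\mathsf{end}\ \big|\ {!T}.S\ \big|\ {?T}.S\ \big|\ \oplus\{l_i:S_i\}_{i\in I}\ \big|\ \&\{l_i:S_i\}_{i\in I}
$$

with $I$ finite and non-empty. The dual $\overline T$ exchanges $!$ with $?$ and $\oplus$ with $\&$, dualizes continuations, and leaves payload types unchanged. Contexts are finite maps from endpoints to types, and a comma denotes disjoint union. The typing rules are:

$$
\frac{\text{all types in }\Gamma\text{ are }\mathsf{end}}{\Gamma\vdash\mathbf 0}\,(\text{Nil})\qquad
\frac{\Gamma,x:S\vdash P}{\Gamma,x:{!T}.S,y:T\vdash x\langle y\rangle.P}\,(\text{Out})\qquad
\frac{\Gamma,x:S,y:T\vdash P}{\Gamma,x:{?T}.S\vdash x(y).P}\,(\text{In})
$$

$$
\frac{\Gamma,x:S_j\vdash P\quad j\in I}{\Gamma,x:\oplus\{l_i:S_i\}_{i\in I}\vdash x\triangleleft l_j.P}\,(\text{Sel})\qquad
\frac{\Gamma,x:S_i\vdash P_i\quad\forall i\in I}{\Gamma,x:\&\{l_i:S_i\}_{i\in I}\vdash x\triangleright\{l_i:P_i\}_{i\in I}}\,(\text{Brch})
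$$

$$
\frac{\Gamma\vdash P\quad\Delta\vdash Q}{\Gamma,\Delta\vdash P\mid Q}\,(\text{Par})\qquad
\frac{\Gamma,x:T,y:\overline T\vdash P}{\Gamma\vdash(\nu xy)P}\,(\text{Res})\qquad
\frac{X\text{ is declared with types }\tilde T}{\tilde x:\tilde T\vdash X(\tilde x)}\,(\text{Call})
$$

The body of each equation must be typable with the declared types of its parameters. From now on every process is typed and comes with a derivation. It is *closed* if its context is empty. The *finite fragment* has finite types and no calls; it is the session calculus of [DP22].

### 2.3 Deadlock Freedom

We present the usual reduction semantics on normal forms.

A *thread* is a process that is $\mathbf 0$, a call, or prefixed. It *holds* the endpoints in its context. A *network* is a finite set of threads with disjoint contexts, together with disjoint *wires*, each joining two endpoints of dual types. An endpoint on no wire is *pending*.

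The network $\mathrm{flat}(P)$ is read off the derivation of $P$. Rule (Par) takes the union of two networks, (Res) adds a wire between two fresh endpoints, and every other rule yields a single thread.

There are three *internal steps*, and each keeps the existing wires.

1. If $x$ is wired to $y$, then $x\langle e\rangle.P$ and $y(z).Q$ are replaced by $\mathrm{flat}(P)$ and $\mathrm{flat}(Q[e/z])$.
2. If $x$ is wired to $y$, then $x\triangleleft l_j.P$ and $y\triangleright\{l_i:Q_i\}_{i\in I}$ are replaced by $\mathrm{flat}(P)$ and $\mathrm{flat}(Q_j)$.
3. A call is replaced by the flattened body of one of its equations, with the arguments substituted.

By inversion of the typing rules, the result is again a network. By duality, two threads whose subjects are wired together can always communicate.

**Definition 2.1 (Deadlock Freedom).** A prefixed thread *guards* each endpoint it holds that is not its subject and whose type is not $\mathsf{end}$. Thread $t$ is *blocked by* $t'$ if the subject of $t$ is wired to an endpoint guarded by $t'$. A *circular wait* is a cycle of this relation, possibly of length one. A closed process $P$ is *deadlock-free* if no network reachable from $\mathrm{flat}(P)$ has a circular wait.

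An endpoint whose type is not $\mathsf{end}$ occurs free in the thread that holds it. Deadlock freedom therefore does not depend on the chosen derivation.

We always take circular waits with distinct threads. Their wires are then distinct too, because each has one end that is a subject and one end that is guarded.

**Lemma 2.2.** A closed process of the finite fragment is deadlock-free if and only if every reachable network with a prefixed thread has a step.

*Proof.* The threads of a circular wait never move, and all runs are finite. So a circular wait leads to a stuck network with a prefixed thread. Conversely, in a stuck network the subject of each prefixed thread is wired to an endpoint held by a prefixed thread. That endpoint is not a subject, so it is guarded. Every prefixed thread is thus blocked, and there is a cycle. ∎

The condition in Lemma 2.2 is the definition used in [DP22]. In the presence of recursion, Definition 2.1 has the advantage that a diverging thread cannot hide a deadlock elsewhere.

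## 3 Disciplines for Deadlock Freedom

### 3.1 Disciplines and Tests

Linking two processes along one session is the derived rule

$$
\frac{\Gamma,x:T\vdash P\qquad\Delta,y:\overline T\vdash Q}{\Gamma,\Delta\vdash(\nu xy)(P\mid Q)}\,(\text{Cut}).
$$

The *logical rules* are (Nil), (Out), (In), (Sel), (Brch), (Par) and (Cut). They are the rules of classical linear logic with mix used in [DP22], written in session syntax. Output corresponds to $\otimes$, and (Par) to mix.

**Definition 3.1 (Discipline).** A *discipline* is a class $\mathcal D$ of derivable judgments, closed under injective renaming, such that:

- **(D1)** $\mathcal D$ is closed under the logical rules;
- **(D2)** for each type $T$, some judgment $x:T\vdash P$ is in $\mathcal D$;
- **(D3)** every closed process in $\mathcal D$ is deadlock-free.

We write $P\in\mathcal D$ when the context is clear. Condition (D1) says that $\mathcal D$ accepts the usual typing of prefixes, and that types suffice for linking. Condition (D2) prevents a process from being accepted merely because it has no partner. For finite types it follows from (D1).

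**Definition 3.2 (Tests).** Let $x_1:T_1,\dots,x_n:T_n\vdash P$. A *$\mathcal D$-test* for $P$ is a tuple of judgments $y_i:\overline{T_i}\vdash Q_i$ in $\mathcal D$. We say that $P$ *passes* the test if

$$
\tilde Q[P]=(\nu x_ny_n)\big(\cdots(\nu x_1y_1)(P\mid Q_1)\cdots\mid Q_n\big)
$$

is deadlock-free.

### 3.2 The Classes $\mathcal L$ and $\mathcal R$

**Definition 3.3.** The class $\mathcal L$ consists of the judgments derivable by the logical rules and (Call), where the bodies of all equations involved are derivable in the same way. The class $\mathcal R$ consists of the judgments that pass every $\mathcal L$-test.

For processes in $\mathcal L$ we always use such derivations. The *graph* of a network has the threads as vertices and the wires as edges. Loops and parallel edges count as cycles.

**Lemma 3.4 (Forests).**

1. A network whose graph is a forest has no circular wait.
2. If the graph is a forest, it remains one after a step, provided each continuation is counted as a single vertex.
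3. If $P\in\mathcal L$, then $\mathrm{flat}(P)$ is a forest of threads in $\mathcal L$. Substituting it for a vertex of a forest gives a forest.
4. Every tree of threads in $\mathcal L$ is the flattening of a process in $\mathcal L$.

*Proof.* (1) The wires of a circular wait are distinct, so they form a cycle.

(2) Only the communication of an endpoint changes the graph. The wire of that endpoint joins the sender to a vertex that is neither the sender nor the receiver. It is reattached to the receiver, which is adjacent to the sender. This preserves the connected components and the number of edges.

(3) The first claim follows by induction, since (Cut) adds one edge between two disjoint forests. For the second, a cycle that uses an old edge would contract to a cycle of the old graph.

(4) Remove an edge, apply induction to the two trees, and use (Cut). ∎

**Proposition 3.5.** $\mathcal L$ is a discipline.

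*Proof.* (D1) holds by definition, and (D3) follows from Lemma 3.4(1–3). For (D2), define the *characteristic processes*

$$
\begin{aligned}
\chi_{\mathsf{end}}(x)&\triangleq\mathbf 0\\
\chi_{?T.S}(x)&\triangleq x(y).(\chi_T(y)\mid\chi_S(x))\\
\chi_{!T.S}(x)&\triangleq(\nu yz)(x\langle y\rangle.\chi_S(x)\mid\chi_{\overline T}(z))\\
\chi_{\&\{l_i:S_i\}}(x)&\triangleq x\triangleright\{l_i:\chi_{S_i}(x)\}\\
\chi_{\oplus\{l_i:S_i\}}(x)&\triangleq x\triangleleft l_j.\chi_{S_j}(x)\quad\text{for a fixed }j.
\end{aligned}
$$

By regularity each depends on finitely many equations. For a finite type the calls can be expanded away. ∎

## 4 A Criterion for Open Processes

### 4.1 Addresses and States

We name the sessions between a process and its environment by their positions in the types.

**Definition 4.1 (Addresses).** The *addresses* of $\Gamma$ and their types are generated as follows. Each $x:T$ in $\Gamma$ gives a *root* $\hat x$ of type $T$.

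- An address $u$ of type ${!T}.S$ is an *output*. Its children are $u0$ of type $\overline T$ and $u1$ of type $S$.
- An address $u$ of type ${?T}.S$ is an *input*. Its children are $u0$ of type $T$ and $u1$ of type $S$.
- An address $u$ of type $\oplus\{l_i:S_i\}$ or $\&\{l_i:S_i\}$ is a *choice*. Its children are the addresses $ul_i$, of type $S_i$.

To *open* an input or output is to replace it by both children. To open a choice is to replace it by one child. A *frontier* is a set obtained from the set of roots by finitely many openings.

No element of a frontier is a prefix of another. If distinct elements $u,v$ have the same root, their longest common prefix $u\wedge v$ is an input or an output; we call it their *meet*. The context $\overline\Gamma$ with dualized types has the same addresses as $\Gamma$, with dual types. In particular, inputs and outputs are exchanged.

A *$\Gamma$-network* is a network together with a frontier of $\Gamma$, whose elements are called *ports*, and some additional wires. Every pending endpoint and every port lies on exactly one additional wire. Such a wire joins a port either to an endpoint of the same type or to a port of the dual type. In the second case it is called a *link*.

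Besides internal steps, a $\Gamma$-network has the following *visible steps*. In the first three, $x$ is wired to a port $u$, and the thread is replaced by its flattened continuation.

- **Send.** For $x\langle e\rangle.P$, wire $x$ to $u1$. Remove $e$, and wire its former partner (an endpoint or a port) to $u0$.
- **Receive.** For $x(e).P$, wire $x$ to $u1$ and the fresh endpoint $e$ to $u0$.
- **Choose.** For a selection of $l$, or a branching with any of its labels $l$, wire $x$ to $ul$.
- **Relay.** Replace a link $u$–$v$ between an input and an output by $u0$–$v0$ and $u1$–$v1$. Replace a link between two choices by $ul$–$vl$, for any of their labels $l$.

Each visible step opens the ports involved and respects the types. Links arise when a process hands out both ends of a channel, or returns an endpoint that belongs to its environment.

**Definition 4.2 (States).** The *initial state* of $\Gamma\vdash P$ is $\mathrm{flat}(P)$ with each $x$ of $\Gamma$ wired to $\hat x$. The *states* of $P$ are the $\Gamma$-networks reachable from it by internal and visible steps.

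### 4.2 Critical Cycles

Let $a,b$ be ports whose types are not $\mathsf{end}$. We write $a\rightsquigarrow b$ if $a$ is linked to $b$, or if there are threads $t_1,\dots,t_k$ with $k\ge1$ such that:

- $a$ is wired to an endpoint guarded by $t_1$;
- $t_j$ is blocked by $t_{j+1}$ for each $j<k$;
- the subject of $t_k$ is wired to $b$.

Thus the process cannot serve $a$ unless the environment is ready at $b$.

**Definition 4.3 (Correctness).** A *critical cycle* is a sequence

$$a_1\rightsquigarrow b_1,\ \dots,\ a_r\rightsquigarrow b_r\qquad(r\ge1)$$

of $2r$ distinct ports such that the meets $w_i=b_i\wedge a_{i+1}$ exist and are distinct outputs. Indices are taken modulo $r$. We call the $w_i$ the *junctions*. A process is *correct* if none of its states has a circular wait or a critical cycle.

At an output, the environment receives an endpoint and may make either of the two resulting sessions wait for the other. A critical cycle is a circular wait that the environment can complete in this way.

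**Example 4.4.** The only output of $\Gamma_J$ is $\hat x$. So a critical cycle must be $\hat x0\rightsquigarrow\hat x1$ or $\hat x1\rightsquigarrow\hat x0$.

The process $J_{\rm seq}$ has no state with a circular wait, because its subjects are always wired to ports. After its send step, however, $\hat x1\rightsquigarrow\hat x0$. It is therefore not correct.

In $J_{\rm par}$, the addresses $\hat x0$ and $\hat x1$ are wired to subjects for as long as they are ports, so there is no critical cycle. A circular wait would need the first thread to have subject $c$ while the second has subject $k'$. By then $k'$ is wired to a port. Hence $J_{\rm par}$ is correct.

### 4.3 Priorities

A *switching* $\sigma$ designates one child of each output as *first*. For ports $u,v$ whose types are not $\mathsf{end}$, write $u<_\sigma v$ if $u\wedge v$ is an output and $u$ lies at or below its first child.

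This relation is transitive. Indeed, if $u<_\sigma v<_\sigma v'$, then $u\wedge v$ and $v\wedge v'$ are distinct prefixes of $v$. The shorter of them is $u\wedge v'$, and it witnesses $u<_\sigma v'$.

*Priorities* for a state and a switching assign a natural number to each wire whose type is not $\mathsf{end}$, so that:

- **(P1)** the wire of the subject of a thread has a smaller number than the wire of any endpoint that the thread guards;
- **(P2)** if $u<_\sigma v$, the wire of $u$ has a smaller number than the wire of $v$.

Condition (P1) is the invariant behind priority-based type systems. Here it is imposed on each state separately.

**Proposition 4.5.** A state has no circular wait and no critical cycle if and only if it admits priorities for every switching.

*Proof.* Fix $\sigma$. Draw an arc from wire $c$ to wire $c'$ whenever $c'$ must have the smaller number. Call it a *guard arc* if it comes from (P1), and a *switch arc* if it comes from (P2). Priorities exist exactly when this finite digraph is acyclic.

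A circular wait gives a cycle of guard arcs. Given a critical cycle, we can choose $\sigma$ with $a_{i+1}<_\sigma b_i$ for all $i$, since the junctions are distinct. Each $a_i\rightsquigarrow b_i$ gives a possibly empty path of guard arcs, so the digraph again has a cycle.

Conversely, take a shortest cycle for some $\sigma$. If it has only guard arcs, it is a circular wait. Otherwise, list its switch arcs in cyclic order, and let the $i$-th come from $a_{i+1}<_\sigma b_i$. A possibly empty path of guard arcs leads from the wire of $a_i$ to the wire of $b_i$. Hence $a_i\rightsquigarrow b_i$ or $a_i=b_i$.

The equality $a_i=b_i$ is impossible. For $r=1$ it would give $a_1<_\sigma a_1$, and for $r>1$ transitivity would shorten the cycle. Since the wires of the cycle are distinct, all $2r$ ports are distinct. Finally, if $b_i\wedge a_{i+1}=b_j\wedge a_{j+1}$ with $i\ne j$, then $a_{j+1}<_\sigma b_i$, which also shortens the cycle. So we have a critical cycle. ∎

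## 5 The Greatest Discipline

We prove that correct processes never deadlock with each other (§5.1), and that every incorrect process fails a test from any given discipline (§5.2). The main theorem follows from these two facts (§5.3).

### 5.1 Linking Correct Processes

Let $M$ be a $\Gamma$-network and $E$ a $\overline\Gamma$-network, with the same frontier and disjoint endpoints. Their *gluing* $M\bowtie E$ has the threads of both. Each port lies on one wire of $M$ and one wire of $E$. The wires of $M\bowtie E$ are obtained by concatenating wires at the ports, discarding any closed loops of links. A glued wire is thus a path $x,u_1,\dots,u_k,y$ with $k\ge0$, whose $k+1$ *segments* belong alternately to $M$ and $E$.

**Lemma 5.1 (Gluing).** Each step of $M\bowtie E$ is either an internal step of one side, or a communication along a glued wire with $k\ge1$. In the second case the result is $M'\bowtie E'$, where $M'$ and $E'$ arise by performing the visible step of each segment, using the communicated label if there is one.

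*Proof.* Only the second case needs an argument. Each $u_j$ lies on exactly one segment from each side, so both sides open exactly $u_1,\dots,u_k$.

If a label $l$ is communicated, the segments become the path $x,u_1l,\dots,u_kl,y$, as required.

Suppose instead that $x$ sends $e$, which is received as $e'$. Let $m$ be the partner of $e$ on the sender's side. It is not on the path, since $e$ is neither $x$ nor $y$. The visible steps produce the two paths

$$x,\,u_11,\dots,u_k1,\,y\qquad\text{and}\qquad m,\,u_10,\dots,u_k0,\,e'.$$

So $x$ stays wired to $y$, and $e'$ takes the place of $e$. This is the result of the communication, up to renaming $e'$ to $e$. ∎

The next lemma assigns the blame for a deadlock to one side.

**Lemma 5.2 (Blame).** Let a non-empty subset $U$ of a frontier be arranged in a directed cycle whose arcs are colored alternately 1 and 2. Suppose that arcs of color 2 join addresses with the same root. Give color 1 to outputs and color 2 to inputs.

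Then for some color $X$ there are arcs $a_1\to b_1,\dots,a_r\to b_r$ of color $X$, with $r\ge1$ and $2r$ distinct ends, such that the meets $b_i\wedge a_{i+1}$ exist, are distinct, and have color $X$.

*Proof.* By induction on $|U|$. There is an arc of color 2, so some two elements have a meet. Choose distinct $u,v\in U$ whose meet $w$ is as long as possible, and let $X$ be the color of $w$.

No other element of $U$ extends $w$, since it would have a longer meet with $u$ or with $v$. Consequently $w$ is not the meet of any other pair, and every other element has the same meet (if any) with $u$ as with $v$.

*Case 1: the arcs entering $u$ and $v$ have the same color.* Let $a\to v$ be the arc entering $v$. Follow the cycle from $u$ to $a$, and close it by a new arc $a\to u$ of that color. This is an alternating cycle that avoids $v$. It satisfies the hypothesis on roots, because $u$ and $v$ have the same root.

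Apply the induction hypothesis. If the resulting sequence uses $a\to u$, replace this arc by $a\to v$. The meets do not change, and the ends remain distinct.

*Case 2: the arcs entering $u$ and $v$ have different colors.* Name the two so that $u$ is entered by an arc $a\to u$ of color $X$. Then $v$ is left by an arc $v\to b$ of color $X$. If these are the same arc, it alone is the required sequence.

Otherwise, follow the cycle from $b$ to $a$, and close it by a new arc $a\to b$ of color $X$. This is an alternating cycle that avoids $u$ and $v$. If $X=2$, then $a,u,v,b$ all have the same root, so the hypothesis on roots still holds.

Apply the induction hypothesis. If the resulting sequence uses $a\to b$, replace this arc by the two arcs $a\to u$ and $v\to b$. This adds the two unused ends $u,v$ and the unused meet $w$, which has color $X$. ∎

**Theorem 5.3 (Linking).** If $x_1:T_1,\dots,x_n:T_n\vdash P$ and all $y_i:\overline{T_i}\vdash Q_i$ are correct, then $\tilde Q[P]$ is deadlock-free.

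*Proof.* Identify the roots $\hat x_i$ and $\hat y_i$. By Lemma 5.1, every network reachable from $\mathrm{flat}(\tilde Q[P])$ has the form $M\bowtie E$, where $M$ is a state of $P$ and $E$ is a disjoint union of states of the $Q_i$.

Suppose this network has a circular wait. If the wait crosses no port, it lies in $M$ or in a state of some $Q_i$, contrary to correctness.

Otherwise, list the ports it crosses in order. They are distinct, because its wires are distinct and each port lies on at most one glued wire. None has type $\mathsf{end}$. Each crossing changes side, so consecutive ports are related by $\rightsquigarrow$ alternately in $M$ and in $E$. Give these arcs colors 1 and 2, respectively. Arcs of color 2 stay within one root, because $E$ is a disjoint union.

Apply Lemma 5.2. If $X=1$, we obtain a critical cycle of $M$. If $X=2$, the arcs and the meets all stay within a single root $\hat x_i$. The meets are inputs for $P$, and hence outputs for $Q_i$. We then obtain a critical cycle of a state of $Q_i$. Both cases contradict correctness. ∎

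### 5.2 Translating Critical Cycles into Tests

The test replays the run that leads to a critical cycle. It then completes the cycle using one private signal channel for each junction. Since the junctions are distinct, each signal can be introduced by a single cut.

**Theorem 5.4 (Tests).** Let $\mathcal D$ be a discipline. If $\Gamma\vdash P$ is not correct, then $P$ fails some $\mathcal D$-test.

*Proof.* Take a run $M_0,\dots,M_n$ from the initial state of $P$ to a state with a circular wait or a critical cycle. In the second case, let the cycle be $(a_i\rightsquigarrow b_i)_{1\le i\le r}$, with junctions $w_i$. In the first case, put $r=0$. Let $U_j$ be the frontier of $M_j$, and let $V$ be the set of addresses opened in the run.

*Construction.* Write $I(y)$ for a process in $\mathcal D$ whose only endpoint is $y$, at the type that $y$ has at that point. It exists by (D2). For each $i$ take two *signal endpoints*:

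- $s_i:\oplus\{\mathsf{go}:\mathsf{end}\}$, placed at $a_{i+1}$;
- $s_i':\&\{\mathsf{go}:\mathsf{end}\}$, placed at $b_i$.

For $u\in V\cup U_n$ we define a process $\tau_u(y)$. Its context consists of $y$, with the dual of the type of $u$, and of those signal endpoints that are placed at or below $u$ and whose junction is a proper prefix of $u$.

For $u\in U_n$ there are three cases.

- If $u=b_i$, then $\tau_u(y)=s_i'\triangleright\{\mathsf{go}:I(y)\mid\mathbf 0\}$.
- If $u=a_{i+1}$, put $H=I(y)\mid s_i\triangleleft\mathsf{go}.\mathbf 0$. The type of $y$ is not $\mathsf{end}$. According to that type, $\tau_u(y)$ is one of
$$y(z).(I(z)\mid H),\qquad(\nu zz')(y\langle z\rangle.H\mid I(z')),\qquad y\triangleleft l.H,\qquad y\triangleright\{l_j:H\}_j.$$
- Otherwise $\tau_u(y)=I(y)$.

For $u\in V$ there are five cases.

- If $u$ is an output but not a junction, then $\tau_u(y)=y(z).(\tau_{u0}(z)\mid\tau_{u1}(y))$.
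- If $u=w_i$, then $\tau_u(y)=y(z).(\nu s_is_i')(\tau_{u0}(z)\mid\tau_{u1}(y))$, with the two bound names in the appropriate order.
- If $u$ is an input, then $\tau_u(y)=(\nu zz')(y\langle z\rangle.\tau_{u1}(y)\mid\tau_{u0}(z'))$.
- If $u$ has a $\&$-type and was opened with label $l$, then $\tau_u(y)=y\triangleleft l.\tau_{ul}(y)$.
- If $u$ has a $\oplus$-type and was opened with label $l$, then $\tau_u(y)$ is a branching on $y$ whose $l$-branch is $\tau_{ul}(y)$. Every other branch is the parallel composition of $I(y)$ and of $I(s)$ for each signal endpoint $s$ in the context.

Every $\tau_u(y)$ is in $\mathcal D$, by induction from $U_n$ toward the roots. Indeed, all clauses use only logical rules. At $w_i$, the endpoints $s_i$ and $s_i'$ lie on different sides, and no other signal has this junction, so the restriction is an instance of (Cut). At an input there is no junction, so that restriction is also an instance of (Cut). At a root no signal endpoint is in the context. The processes at the roots therefore form a $\mathcal D$-test $\tilde Q$.

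*Replaying the run.* Let $E_j$ be the $\overline\Gamma$-network consisting of $\mathrm{flat}(\tau_u(y_u))$ for $u\in U_j$. Wire $y_u$ to $u$, and wire $s_i$ to $s_i'$ if $w_i$ has already been opened. Then $\mathrm{flat}(\tilde Q[P])=M_0\bowtie E_0$. We claim that $M_j\bowtie E_j$ steps to $M_{j+1}\bowtie E_{j+1}$.

This is clear when the step of $M_j$ is internal. Otherwise it opens one port, or the two ports of a link. For each such port $u$, the endpoint $y_u$ is the subject of a thread of $E_j$. Hence both ends of the glued wire through these ports are subjects, and they can communicate. Any label selected by the test is the one used in the run. By construction, the visible step of $\tau_u$ produces the processes at the children of $u$, wired as in $E_{j+1}$. Lemma 5.1 gives the claim.

*The deadlock.* If $r=0$, the circular wait of $M_n$ is one of $M_n\bowtie E_n$. Otherwise, let $A_i$ be the thread of $E_n$ with subject $y_{a_i}$, and let $B_i$ be the thread $\tau_{b_i}(y_{b_i})$.

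The thread $B_i$ guards $y_{b_i}$. So $a_i\rightsquigarrow b_i$ gives a chain of blocked threads from $A_i$ to $B_i$. Moreover, $B_i$ has subject $s_i'$ and $A_{i+1}$ guards $s_i$, so $B_i$ is blocked by $A_{i+1}$. These chains close up into a circular wait. ∎

### 5.3 Main Results

**Theorem 5.5 (The Greatest Discipline).** The class $\mathcal R$ is a discipline, and it contains every discipline. For each judgment $\Gamma\vdash P$ the following are equivalent:

1. $P$ belongs to some discipline.
2. $P$ passes every $\mathcal L$-test.
3. $P$ is correct.
4. Every state of $P$ admits priorities for every switching.

In (2), $\mathcal L$ can be replaced by any discipline. The same statements hold within the finite fragment.

*Proof.* *Members of disciplines are correct.* Let $P\in\mathcal D$. For each $\mathcal D$-test, $\tilde Q[P]$ is in $\mathcal D$ by (Cut), and so it is deadlock-free by (D3). By Theorem 5.4, $P$ is correct. Thus (1) implies (3).

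*Testing characterizes correctness.* Let $\mathcal D$ be any discipline. Its members are correct, so by Theorem 5.3 a correct process passes every $\mathcal D$-test. The converse is Theorem 5.4. Taking $\mathcal D=\mathcal L$ shows that (2) and (3) are equivalent. Proposition 4.5 shows that (3) and (4) are equivalent. Every discipline is therefore contained in $\mathcal R$.

It remains to show that $\mathcal R$ is a discipline, which also gives (2) ⇒ (1). Condition (D3) is the case of the empty test. Condition (D2) and closure under (Nil) follow from $\mathcal L\subseteq\mathcal R$. We check the remaining rules.

*(Par).* Testing $P\mid Q$ gives the disjoint union of a tested $P$ and a tested $Q$. Steps and circular waits occur in the two parts separately.

*(Cut).* Let $\Gamma,x:T\vdash P$ and $\Delta,y:\overline T\vdash Q$ be in $\mathcal R$, and fix an $\mathcal L$-test for $\Gamma,\Delta$. Attach its components for $\Gamma$ to $P$, obtaining $x:T\vdash P^*$. Attach its components for $\Delta$ to $Q$, obtaining $y:\overline T\vdash Q^*$.

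Any $\mathcal L$-test of $P^*$ yields the same network as an $\mathcal L$-test of $P$. Hence $P^*\in\mathcal R$, so $P^*$ is correct. Likewise $Q^*$ is correct. By Theorem 5.3, $(\nu xy)(P^*\mid Q^*)$ is deadlock-free. Its network is that of $(\nu xy)(P\mid Q)$ under the given test.

*(Out), (In), (Sel), (Brch).* Let $P$ be prefixed, with all its continuations in $\mathcal R$, and let $\tilde Q$ be an $\mathcal L$-test. The network of $\tilde Q[P]$ is a forest in which $P$ is one vertex and all other threads are in $\mathcal L$. By Lemma 3.4, this remains true until $P$ takes part in a step. No circular wait arises before then.

After that step, regard the continuation $P'$ as a single vertex. The graph is again a forest, and all its other vertices are threads in $\mathcal L$. Deleting $P'$ leaves trees, and each of them was attached to $P'$ by at most one wire. By Lemma 3.4(4), the attached trees form an $\mathcal L$-test for $P'$, and the others are closed processes of $\mathcal L$. The network is thus a disjoint union of deadlock-free ones.

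Finally, all constructions stay within the finite fragment when their inputs do. ∎

**Corollary 5.6 (Interoperability and Blame).**

1. The closure of any non-empty union of disciplines under the logical rules is a discipline.
2. Let $x:T\vdash P$ and $y:\overline T\vdash Q$. If $(\nu xy)(P\mid Q)$ is not deadlock-free, then one of $P,Q$ can be replaced by a process in $\mathcal L$ so that the composition is still not deadlock-free.

*Proof.* In (1), the closure is contained in $\mathcal R$. In (2), $P$ and $Q$ cannot both be in $\mathcal R$. ∎

In the finite fragment $\mathcal L$ is the least discipline. There the disciplines form a complete lattice, with bottom $\mathcal L$ and top $\mathcal R$.

**Corollary 5.7 (Hiding Priorities).** Suppose that every output of $\Gamma$ has a child of type $\mathsf{end}$. Then $\Gamma\vdash P$ is in $\mathcal R$ if and only if no state of $P$ has a circular wait.

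*Proof.* No address of $\Gamma$ can be a junction. ∎

Corollary 5.7 covers all closed processes, and all processes that send only labels and terminated channels across their interface. Such a component may have any internal topology, and its freedom from circular waits may be established by any method. It can then be used in every discipline at its plain session type.

## 6 Separating $\mathcal L$ from $\mathcal R$

### 6.1 Expressiveness

We show that the gap between $\mathcal L$ and $\mathcal R$ cannot be closed by rewriting processes. For bits $\alpha,\beta$, consider the $\mathcal L$-test for $\Gamma_J$ with components

$$
y(k).(k\triangleleft\alpha.\mathbf 0\mid y\triangleleft\beta.\mathbf 0)\qquad\text{and}\qquad z'\triangleright\{\mathsf{tt}:\mathbf 0,\ \mathsf{ff}:\mathbf 0\}.
$$

Let $\mathrm{out}_P(\alpha,\beta)$ be the set of labels that the second component can receive when $\Gamma_J\vdash P$ is run with this test.

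**Theorem 6.1.** The process $J_{\rm par}$ is in $\mathcal R$, and $\mathrm{out}_{J_{\rm par}}(\alpha,\beta)=\{\alpha\wedge\beta\}$ for all $\alpha,\beta$. No judgment $\Gamma_J\vdash P$ in $\mathcal L$ has these outcomes.

*Proof.* Membership follows from Example 4.4 and Theorem 5.5. The outcomes are immediate from the definition of $J_{\rm par}$.

Let $P\in\mathcal L$, and take a run with $\alpha=\beta=\mathsf{tt}$ that has outcome $\mathsf{tt}$. Until the input on $y$ fires, the run does not depend on the bits. If the outcome occurs before that input, then $\mathsf{tt}\in\mathrm{out}_P(\mathsf{ff},\mathsf{ff})$, and we are done.

Otherwise, consider the network just after the input. By Lemma 3.4 it is a forest when $k\triangleleft\alpha.\mathbf 0\mid y\triangleleft\beta.\mathbf 0$ is counted as one vertex. These two threads therefore lie in different connected components. Steps never merge components, so the component of $z'$ evolves independently of at least one bit. Replaying its steps with that bit changed shows that $\mathsf{tt}$ belongs to $\mathrm{out}_P(\mathsf{tt},\mathsf{ff})$ or to $\mathrm{out}_P(\mathsf{ff},\mathsf{tt})$. ∎

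The prefixes of $J_{\rm par}$ can be ranked statically in the manner of priority-based systems. Give rank 0 to the output, rank 1 to the branchings on $x$ and $k'$, rank 2 to the actions on $c,c'$, and rank 3 to the selection on $z$. So no translation of processes ranked in this way into $\mathcal L$ can preserve both types and outcomes.

### 6.2 Complexity

**Theorem 6.2.** Given a typing derivation in the finite fragment, deciding membership in $\mathcal R$ is coNP-complete. It is coNP-hard even for processes that have no state with a circular wait.

*Proof.* Each internal step consumes prefixes, and each visible step opens an address. Runs and states therefore have polynomial size. Non-membership is certified by a run together with a circular wait or a critical cycle.

For hardness, take a circuit of binary NAND gates. Represent each connection by a restricted channel of type $B$, and each input by a free endpoint of type $\overline B$. Each input and each gate becomes a thread. It reads its arguments by branching, and then selects its value on all outgoing connections in parallel. The output connection $o$ is read by

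$$o\triangleright\{\mathsf{ff}:J_{\rm par},\ \mathsf{tt}:J_{\rm seq}\}.$$

Among the circuit threads, a thread that reads can be blocked only by an earlier gate or input, and a thread that selects guards nothing. By Example 4.4, neither branch of the final thread has a circular wait. So no state has one.

The only output address is $\hat x$. By Example 4.4 again, a critical cycle occurs exactly when the branch $J_{\rm seq}$ can be reached. The process is thus in $\mathcal R$ if and only if the circuit is unsatisfiable. ∎

Unless NP = coNP, no type system with polynomial-size derivations checkable in polynomial time accepts exactly the finite part of $\mathcal R$.

## 7 Discussion

**Lock Freedom.** Call a discipline *lock-free* if the following holds in every network reachable from one of its closed members: each prefixed thread fires in some continuation of the run. In the finite fragment this is the same as (D3). With recursive types it is stronger, and the analogue of Theorem 5.5 fails.

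**Proposition 7.1.** There are two lock-free disciplines that are not contained in a common lock-free discipline.

*Proof.* Let $A=\&\{\mathsf{more}:A,\ \mathsf{stop}:\mathsf{end}\}$. For $x:A$ and $y:\overline A$, define

$$
\begin{aligned}
K(x,s)&\triangleq x\triangleright\{\mathsf{more}:K(x,s),\ \mathsf{stop}:s\triangleleft\mathsf{go}.\mathbf 0\}\\
W&=(\nu ss')\big(K(x,s)\mid s'\triangleright\{\mathsf{go}:\mathbf 0\}\big)\\
F(y)&\triangleq y\triangleleft\mathsf{more}.F(y).
\end{aligned}
$$

Let the characteristic processes select $\mathsf{stop}$ whenever it is available. Let $\mathcal D_1$ be generated by them and $W$ under renaming and the logical rules. Define $\mathcal D_2$ in the same way, with $F(y)$ in place of $W$. Both are contained in $\mathcal L$, so both are disciplines.

In $(\nu xy)(W\mid F(y))$, the branching on $s'$ never fires. It remains to show that $\mathcal D_1$ and $\mathcal D_2$ are lock-free.

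Take a run of a closed member of either class, and extend it so that every enabled step is eventually taken. This is possible because enabled steps stay enabled. Call a thread *routine* if it is a call to some $\chi_T$ or to $F$, or if it comes from unfolding such a call.

Only finitely many steps involve other threads. Indeed, the initial term has finitely many prefixes and finitely many copies of $K$. In $\mathcal D_1$, only those prefixes can send $\mathsf{more}$ to a copy of $K$.

Say that a prefixed thread *starves* if it never fires in this run, and suppose that one does. Fix a time at which it is present and after which all steps involve only routine threads. Let $t$ be any starving thread at that time. Let $t'$ hold the endpoint $e$ that is wired to the subject of $t$.

If $e$ is the subject of $t'$, then $t$ fires. If $t'$ is a call, it is routine, so unfolding it makes $e$ a subject and again $t$ fires. Hence $t'$ guards $e$. If $t'$ later fires, it is a routine output with payload $e$. The routine receiver passes $e$ to a call, and once more $t$ fires. So $t'$ starves.

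At the chosen time, every starving thread is therefore blocked by a starving thread. This gives a circular wait, contrary to (D3). ∎

**Scope.** Our calculus is synchronous and its channels are linear. We do not treat asynchronous communication or replicated servers. Asynchronous tests cannot block on an output, and a replicated test cannot hold a linear signal, so both extensions need a new version of Theorem 5.4.

A priority-based system is generally not a discipline once its annotations are erased, since linking depends on them. Theorem 5.5 identifies when such annotations are unavoidable. A process outside $\mathcal R$, such as $J_{\rm seq}$, belongs to no discipline. Any sound extension of $\mathcal L$ that accepts it must restrict linking by more than duality of session types.

## 8 Related Work

**Comparisons of type systems.** Dardha and Pérez [DP22] compare $\mathcal L$ with a class derived from Kobayashi's system [Kob06]. Van den Heuvel and Pérez [HP24] compare classical and intuitionistic presentations of linear logic. Jaramillo and Pérez [JP25] compare a hypersequent system with Padovani's priorities [Pad14]. Each of these works relates particular systems, whereas Theorem 5.5 concerns all disciplines. We know of no earlier result on the existence of a greatest one.

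Testing an open process with partners built from its types follows the catalyzers of [CDM14, DP22]. The characteristic processes of [DP22] run the two sessions resulting from an input independently, so they do not expose $J_{\rm seq}$. The signals in Theorem 5.4 supply the missing dependencies. The forest invariant of Lemma 3.4 is well known; see [JBK22]. Dal Lago et al. [DVMY19] obtain a completeness result for runtime errors using intersection types, which record much more about a process than its session type.

**Proof nets and games.** Several of our ideas have counterparts in multiplicative linear logic. Switchings are due to Danos and Regnier [DR89]. Refuting an incorrect structure by a correct opponent goes back to Abramsky and Jagadeesan [AJ94] and to Béchet [Béc98], and is developed further in [RST24]. In those settings, testing recovers the proofs of the logic. Here it yields strictly more behaviors (Theorem 6.1). Addresses come from ludics [Gir01], and defining types by orthogonality between processes appears in [Bef06].

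Critical cycles are a form of the directed cycles of Retoré's pomset logic [Ret97]. Lemma 5.2 is a version of the fact that cut elimination preserves their absence. The closest precedent for Proposition 4.5 is the scheduling criterion of Melliès and Mimram [MM07]. They switch each tensor to "before" or "after", relate this to directed acyclicity, and use it to compose asynchronous strategies. Their parallel conjunction is also a precedent for $J_{\rm par}$. Simmons and Kissinger [SK24] use a directed criterion to characterize causal consistency, and Nguyễn and Straßburger [NS23] prove that correctness of pomset proof nets is coNP-complete.

What we add is the theorem for session processes with delegation, choice, nondeterminism and recursion. It shows that the directed criterion is necessary for *every* discipline, and that the processes satisfying it form a discipline themselves.

## 9 Concluding Remarks

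With plain session types as interfaces, there is a single greatest compositional guarantee of deadlock freedom. Linear logic does not implement all of its behaviors, but it provides enough tests to determine it. Priorities describe the same class once they are required for every switching.

The designer of a new rule for session processes can therefore check it against one criterion. If the rule preserves correctness, it is compatible with every other such rule. Finding convenient typing rules for large parts of $\mathcal R$, and extending the theorem to asynchronous and shared channels, remain open.
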